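# Sharp stability of the structure theorem for order zero maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter and Zacharias proved that a completely positive map of order zero has the form $h\pi$, where $\pi$ is a \*-homomorphism commuting with $h\ge0$. We strengthen this to an inequality: the completely bounded distance from a completely positive map to the maps $h\pi$ is at most an absolute constant times the square root of its orthogonality defect. This holds for nuclear domains with any von Neumann target, and for any domain with a finite or injective target. For nuclear domains we prove an operator norm version for all bounded linear maps. The exponent is optimal, and we prove converses.

## 1. Introduction

For a bounded linear map $\varphi:A\to B$ between C\*-algebras put
$$\omega(\varphi)=\sup\max\{\|\varphi(a)^*\varphi(b)\|,\ \|\varphi(a)\varphi(b)^*\|\},$$
where the supremum is over positive contractions $a,b\in A$ with $ab=0$. If $\varphi$ is completely positive (c.p.), put also
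$$\theta(\varphi)=\sup\|\varphi(a)^{1/2}\varphi(b)^{1/2}\|$$
over the same pairs. For $x,y\geq 0$, the number $\|x^{1/2}y^{1/2}\|^2$ is the spectral radius of $xy$. Hence $\theta(\varphi)^2\le\omega(\varphi)\le\|\varphi\|\theta(\varphi)$. A c.p. map has *order zero* when these numbers vanish.

A linear map $\psi$ *preserves orthogonality* if $a^*b=ab^*=0$ implies $\psi(a)^*\psi(b)=\psi(a)\psi(b)^*=0$. A *weighted Jordan homomorphism* into a von Neumann algebra $N$ is a map $hJ$, where $h=h^*\in N$ and $J:A\to N\cap\{h\}'$ is a Jordan \*-homomorphism. Such maps preserve orthogonality, because $J$ is the orthogonal sum of a \*-homomorphism and a \*-antihomomorphism [St].

### Previous results

The main theorem of Winter and Zacharias [WZ], which builds on Wolff [Wo], concerns a c.p. order zero map $\varphi$ with $C=C^*(\varphi(A))$. It gives a positive $h\in\mathcal M(C)$ with $\|h\|=\|\varphi\|$ and a \*-homomorphism $\pi:A\to\mathcal M(C)\cap\{h\}'$ such that $\varphi=h\pi$. Exact orthogonality preservers without positivity are described in [B+, GT].

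For nonzero defect $\varepsilon=\omega(\varphi)$, the best results I know are these.

* For norm one maps $C(X)\to C(Y)$, Dolinar [Do] found an exact preserver within $20\sqrt\varepsilon$. Araujo and Font [AF] improved this to $\sqrt{17\varepsilon/2}$.
* For a fixed finite-dimensional domain, the order zero relations are weakly stable [Lo]. This gives a modulus depending on the domain.
* Alaminos, Extremera and Villena [AEV] treat surjections between amenable algebras that almost preserve all zero products. Their bounds depend on the openness index.
* Kochanek [Ko] studies the general noncommutative problem. For $A$ unital and $\varphi:A\to M_n$ positive, he finds a map within $37\|\varphi\|^{4/5}\varepsilon^{1/16}$ of $\varphi$ whose normalization is an *approximate* Jordan homomorphism, with error $O(256^n)\|\varphi\|\varepsilon^{1/16}$. For general targets he assumes that $\varphi(1)$ is algebraic. Approximation by exact weighted Jordan homomorphisms is expected there but left open.
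* Almost multiplicative maps, for which $\varphi(1)$ is nearly a projection, are stable for nuclear domains and von Neumann targets [Ch, Jo]. Roydor [Ro] recently showed that this characterizes nuclearity.

### New results

**Theorem A.** *Let $A$ be a C\*-algebra, $N$ a von Neumann algebra and $\varphi:A\to N$ a c.p. map. There are $h\in N_+$ with $\|h\|\le\|\varphi\|$ and a \*-homomorphism $\pi:A\to N\cap\{h\}'$ such that*
$$\|\varphi-h\pi\|_{cb}\le K\,\theta(\varphi)\le K\,\omega(\varphi)^{1/2}$$
*in each of the following cases:*

1. *$A$ is nuclear, with $K=16$;*
2. *$N$ is finite, with $K=16$;*
3. *$N$ is injective, for instance $N=B(H)$, with an absolute constant $K$.*

*If $A$ is finite-dimensional, then in (1) the map $h\pi$ can be chosen with values in $C^*(\varphi(A))$.*

The case $\theta(\varphi)=0$ of the proof gives the Winter–Zacharias theorem. The next result removes positivity.

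**Theorem B.** *There is an absolute constant $C$ with the following property. Let $\varphi:A\to N$ be a bounded linear map from a C\*-algebra to a von Neumann algebra, where $A$ is nuclear or $N$ is finite-dimensional. Then there is an orthogonality preserving linear map $\psi:A\to N$ with*
$$\|\varphi-\psi\|\le C\,\omega(\varphi)^{1/2}.$$
*If $\varphi$ is self-adjoint, $\psi$ can be chosen to be a weighted Jordan homomorphism $hJ$. If $\varphi$ is positive, one can also take $h\ge0$.*

The constants depend neither on the algebras nor on $\|\varphi\|$.

The exponent $1/2$ is optimal. For $0<t\le1/2$, the map $\varphi(x,y,z)=(x,t(y+z))$ from $\mathbb C^3$ to $\mathbb C^2$ is c.p. of norm one, with $\theta(\varphi)=\omega(\varphi)^{1/2}=t$. For any orthogonality preserver $\psi$, the second coordinate of $\psi(e_2)$ or of $\psi(e_3)$ vanishes. So $\|\varphi-\psi\|\ge t$.

Call a pair $(A,N)$ *linearly stable* if, for some $K$, every c.p. map $\varphi:A\to N$ is within norm distance $K\theta(\varphi)$ of a c.p. order zero map $A\to N$.

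**Theorem C.**

1. *$(A,N)$ is linearly stable for every $N$ if and only if $A$ is nuclear.*
2. *$(A,N)$ is linearly stable for every $A$ if and only if $N$ is the direct sum of a finite and an injective von Neumann algebra.*
3. *If $A$ is not nuclear, there are a von Neumann algebra $N$ and self-adjoint contractions $\varphi_n:A\to N$ with $\omega(\varphi_n)\to0$ that stay a fixed positive distance from all weighted Jordan homomorphisms.*
4. *There are c.p. contractions $\varphi_n:C_r^*(\mathbb F_2)\to L(\mathbb F_2)\bar\otimes B(\ell^2)$ with $\theta(\varphi_n)\to0$ that stay a fixed positive distance from all c.p. order zero maps between these algebras.*

Theorem A(3), and hence the "if" part of C(2), uses the preprint [OA]. Part C(3) is a short consequence of the preprint [Ro]. All other statements use only published results.

## 2. Quoted results

Besides standard von Neumann algebra theory, we use the following.

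**(F1)** ([Ha, Theorem 3.1]; see also [C+].) A unital nuclear C\*-algebra $A$ has a net of convex combinations $m=\sum_l t_l\,d_l^*\otimes d_l$, with $\|d_l\|\le1$, such that $\sum_l t_ld_l^*d_l\to1$ in norm and $am-ma\to0$ in the projective tensor norm for every $a\in A$.

**(F2)** (Universal hyperreflexivity [OA].) There is an absolute constant $\kappa$ such that, for every von Neumann algebra $M\subset B(H)$ and every $T\in B(H)$,
$$\operatorname{dist}(T,M')\le\kappa\sup\{\|(1-p)Tp\|:p\in M\text{ a projection}\}.$$

**(F3)** ([Ak].) The Mackey and $\sigma$-strong\* topologies agree on bounded subsets of a von Neumann algebra. Thus a weak\* continuous linear map between von Neumann algebras is strong\* continuous on bounded sets.

**(F4)** ([P1, Theorem 2.9].) For $x_1,\dots,x_n$ in a von Neumann algebra $P\subset B(H)$ let
$$[x]_P=\inf\Big\{\max\big(\|\textstyle\sum a_k^*a_k\|,\|\sum b_kb_k^*\|\big)^{1/2}:\ x_k=a_k+b_k,\ a_k,b_k\in P\Big\}.$$
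If there is a constant $c$ with $[x]_P\le c[x]_{B(H)}$ for all finite tuples in $P$, then $P$ is injective.

**(F5)** ([Ro, Section 3].) If $A$ is not nuclear, there are a von Neumann algebra $N$ and self-adjoint linear contractions $\varphi_n:A\to N$ that stay a fixed positive distance from all \*-homomorphisms, while $\sup_{\|a\|,\|b\|\le1}\|\varphi_n(ab)-\varphi_n(a)\varphi_n(b)\|\to0$.

**(F6)** ([PS].) The group $G=\mathbb F_2$ has an analytic family of representations $u_z$, $|z|<1$, on $\ell^2G$, with $\sup_g\|u_z(g)\|$ locally bounded in $z$. They are unitary for real $z$, and $u_0$ is the left regular representation $\lambda$. Each $u_z(g)-\lambda_g$ has finite rank, and $\langle u_z(g)\delta_e,\delta_e\rangle=z^{|g|}$.

## 3. Proof of Theorem A

Christensen [Ch] corrected almost multiplicative maps by moving the Stinespring projection into the commutant. Here that projection is replaced by a positive operator with no spectral gap. Lemma 2 shows that this costs only a constant factor.

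Let $N\subset B(H)$, and let $\varphi=V^*\sigma(\cdot)V$ be the minimal Stinespring dilation, with $V:H\to\hat H$. By commutant lifting [Ar, Theorem 1.3.1], the formula $\hat y\,\sigma(a)V\xi=\sigma(a)Vy\xi$ defines a normal unital representation $y\mapsto\hat y$ of $N'$. It commutes with $\sigma$ and satisfies $\hat yV=Vy$. Put
$$\mathcal L=\{y\oplus\hat y:y\in N'\}'\subset B(H\oplus\hat H),\qquad T=VV^*.$$
The diagonal corners of $\mathcal L$ are $N$ and $\hat N=\{\hat y:y\in N'\}'$. We have $V\in\mathcal L$, and $\hat N$ contains $T$ and $\sigma(A)$.

**Lemma 1.** *Write $\theta=\theta(\varphi)$. Then $\|pT(1-p)\|\le\theta$ for every projection $p\in\sigma(A)''$, and $\|[T,x]\|\le4\theta\|x\|$ for every $x\in\sigma(A)''$.*

*Proof.* We use the identity $\|XY^*\|=\|\,|X|\,|Y|\,\|$. For orthogonal positive contractions $a,b$ it gives
$$\|\sigma(a)T\sigma(b)\|=\|\varphi(a^2)^{1/2}\varphi(b^2)^{1/2}\|\le\theta.$$
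By Kaplansky's theorem there are self-adjoint contractions $a_i\in A$ with $\sigma(a_i)\to2p-1$ strongly. Then $\sigma((a_i)_+)\to p$ and $\sigma((a_i)_-)\to1-p$ strongly, which proves the first claim.

It follows that $\|[T,2p-1]\|\le2\theta$. Self-adjoint contractions in $\sigma(A)''$ lie in the closed convex hull of its symmetries. Taking real and imaginary parts gives the second claim. ∎

**Lemma 2.** *Suppose $S_0=S_0^*\in\hat N\cap\sigma(A)'$ and $\|T-S_0\|\le\delta$. Then there are $h$ and $\pi$ as in Theorem A with $\|\varphi-h\pi\|_{cb}\le4\delta$.*

*Proof.* Put $S=(S_0-\delta)_+$ and $L=S+\delta$. Take the polar decomposition
$$S^{1/2}V=RW,\qquad R=(S^{1/2}TS^{1/2})^{1/2},\quad W\in\mathcal L.$$
From $S_0-\delta\le T\le S+2\delta$ we get $\|S\|\le\|T\|=\|\varphi\|$ and
$$S^2\le R^2\le S^2+2\delta S\le L^2.$$
So $WW^*$, which is the support of $R$, equals the support of $S$ and commutes with $\sigma(A)$. Therefore $\pi=W^*\sigma(\cdot)W$ is a \*-homomorphism into $N$. It commutes with $h=W^*SW$, and $h\pi(a)=W^*S\sigma(a)W$.

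If $\delta=0$, then $S=R=T$ and $V=T^{1/2}W$, so $\varphi=h\pi$.

Let $\delta>0$. Operator monotonicity of the square root gives $S\le R\le L$. Thus $Z=L-R$ satisfies $0\le Z\le\delta$. Since $1=SL^{-1}+\delta L^{-1}$,
$$\varphi(a)=W^*RL^{-1}\sigma(a)RW+\delta\,V^*L^{-1}\sigma(a)V.$$
The second term is a c.p. map of norm $\delta\|L^{-1/2}TL^{-1/2}\|\le2\delta$. For the first term, substituting $R=L-Z$ gives
$$RL^{-1}\sigma(a)R-S\sigma(a)=(\tfrac\delta2-Z)\sigma(a)+\sigma(a)(\tfrac\delta2-Z)+ZL^{-1}\sigma(a)Z.$$
The right side has cb-norm at most $\frac\delta2+\frac\delta2+\delta$. ∎

It remains to find $S_0$ in each case.

**(1) $A$ nuclear.** Apply (F1) to the unitization of $A$, and let $S_0\in\hat N$ be a weak\* cluster point of $\sum t_l\sigma(d_l)^*T\sigma(d_l)$. It commutes with $\sigma(A)$ because $am-ma\to0$. Lemma 1 gives $\|S_0-T\|\le4\theta$.

**(2) $N$ finite.** Treating central summands separately, we may assume that $N$ has a faithful normal tracial state $\tau$. The corner $N$ has central support $1$ in $\mathcal L$, so $\tau$ extends to a faithful normal semifinite trace on $\mathcal L$. Moreover $\tau(T^2)=\tau((V^*V)^2)<\infty$.

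Consider the weak\* closed convex hull of the operators $uTu^*$, with $u\in\sigma(A)''$ unitary. On this compact set the function $x\mapsto\tau(x^*x)$ is lower semicontinuous, finite and strictly convex. Its unique minimizer $S_0$ is fixed by all these conjugations. Lemma 1 gives $\|S_0-T\|\le4\theta$.

**(3) $N$ injective.** Injectivity passes to commutants and normal images, so there is a conditional expectation $E:B(\hat H)\to\hat N$. By (F2), Lemma 1 and weak\* compactness, some self-adjoint $S_1\in\sigma(A)'$ satisfies $\|S_1-T\|\le\kappa\theta$. Since $\hat N$ contains $T$ and $\sigma(A)$, we may take $S_0=E(S_1)$. This gives $K=4\kappa$.

**$A$ finite-dimensional.** Take $S_0=\int_{U(A)}\sigma(u)T\sigma(u)^*\,du$. Then $S$ and $R$ belong to $\mathcal C=C^*(T,\sigma(A))$, and $V^*\mathcal CV\subset C^*(\varphi(A))$. Since $S\le R$, for $\eta>0$ we have
$$\|S^{1/2}W-S^{1/2}(R+\eta)^{-1}S^{1/2}V\|^2\le\eta^2\|R(R+\eta)^{-2}\|\le\eta/4.$$
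So $S^{1/2}W$ lies in the norm closure of $\mathcal CV$, and $h\pi(A)\subset C^*(\varphi(A))$. This proves Theorem A. ∎

**Remarks.** (a) If $\theta=0$, we may take $S_0=T$ for any $A$ and $N$. Let $C=C^*(\varphi(A))$ act nondegenerately and take $N=C''$. Then $\varphi=h\pi$ with $h=V^*V$. The identities $\pi(a)\varphi(b)=\varphi(ab)$ and $h\varphi(ab)=\varphi(a)\varphi(b)$ show that $h$ and $\pi(a)$ are multipliers of $C$. This is the Winter–Zacharias theorem.

(b) Without (F2), case (3) still holds with the bound $8\sup_n\theta(\varphi\otimes\mathrm{id}_{M_n})$. Apply Lemma 1 to the amplifications, and use the formula $\operatorname{dist}(T,M')=\frac12\|[T,\cdot\,]|_M\|_{cb}$ from [Ch, Part II].

## 4. Proof of Theorem B

Given a symmetry $\gamma\in N$, call $\varphi$ *odd* if $\gamma\varphi(\cdot)\gamma=-\varphi$. The main step is the following.

**Proposition 3.** *There is an absolute constant $C$ with the following property. If $A$ is nuclear or $N$ is finite-dimensional, and $\varphi:A\to N$ is bounded and self-adjoint with $\omega(\varphi)\le1$, then $\|\varphi-\psi\|\le C$ for some weighted Jordan homomorphism $\psi$. If $\varphi$ is positive, the weight can be chosen positive. If $\varphi$ is odd, $\psi$ can be chosen odd.*

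With this normalization $\|\varphi\|$ may be arbitrarily large. We therefore measure errors separately on each dyadic spectral subspace of $\varphi(1)$. Modulo errors of sufficiently fast decay, $\varphi(1)^{-1}\varphi$ is an exact Jordan homomorphism. We split it algebraically, and then average to obtain a c.p. map to which Theorem A applies.

### 4.1. Two lemmas

The partition argument in the first lemma appears in [Ko, Section 3].

**Lemma 4.** *Let $\varphi:A\to N$ be bounded and self-adjoint with $\omega(\varphi)\le1$. Its normal extension to $A^{**}$ also has $\omega\le1$. With $h=\varphi(1)$, all commuting positive contractions $a,b\in A^{**}$ satisfy*
$$\|\varphi(a)\varphi(b)-h\varphi(ab)\|\le8.\tag{4.1}$$
*In particular $\|[h,\varphi(a)]\|\le8$.*

*Proof.* Given orthogonal positive contractions $a,b\in A^{**}$, approximate $a-b$ strongly by self-adjoint contractions in $A$. Taking positive and negative parts and using (F3) gives the first claim.

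For (4.1), norm approximation lets us assume that $a=\sum a_ip_i$ and $b=\sum b_ip_i$, where the $p_i$ are finitely many projections with sum $1$. Let $q$ be the sum of a uniformly random subset of the $p_i$. Then
$$\varphi(a)\varphi(b)-\sum_ia_ib_i\varphi(p_i)^2=4\,\mathbb E\big[\varphi(aq)\varphi(b(1-q))\big],$$
which has norm at most $4$. Subtract the same identity for the pair $(1,ab)$. ∎

The second lemma is a variant of a theorem of Jacobson and Rickart [JR]. We need it for a target that carries no norm.

**Lemma 5.** *Let $M$ be a von Neumann algebra and $\mathcal R$ a unital complex \*-algebra. Let $J:M\to\mathcal R$ be unital, linear and \*-preserving, with $J(ab)=J(a)J(b)$ for commuting self-adjoint $a,b$. Then the algebra generated by $J(M)$ has a central projection $z$ such that $zJ$ is multiplicative and $(1-z)J$ is antimultiplicative.*

*Proof.* By polarization, $J$ is a Jordan homomorphism. It respects central decompositions of $M$ and is multiplicative on the abelian summand. So assume that $M$ has no abelian summand.

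By type decomposition there are projections $e$ and $f=1-e$ such that $e\precsim f$ and $f$ is a sum of two projections each subequivalent to $e$. (Take $e$ of rank $\lfloor n/2\rfloor$ on the finite type $\mathrm I_n$ summands, and halve the identity elsewhere.) Put
$$X=eMf,\qquad O=X+X^*,\qquad\Delta=eMe+fMf.$$
Then $\Delta$ is spanned by products of two elements of $O$. Choose $v\in X$ with $vv^*=e$, so that $X=v\,fMf$.

Let $E=J(e)$ and $F=1-E$. Then $J(eMe)\subset E\mathcal RE$ and $J(fMf)\subset F\mathcal RF$. For $w\in O$ the relation $ew+we=w$ shows that $J(w)$ is off-diagonal. Define \*-preserving linear maps $\alpha,\beta$ on $O$ by
$$\alpha(x)=EJ(x)F,\qquad\beta(x)=FJ(x)E\qquad(x\in X).$$
Thus $J=\alpha+\beta$ on $O$. Taking corners in the Jordan identity gives, for $w,w'\in O$ and $d\in\Delta$,
$$\alpha(wd)=\alpha(w)J(d),\quad\beta(wd)=J(d)\beta(w),\quad J(ww')=\alpha(w)\alpha(w')+\beta(w')\beta(w).\tag{4.2}$$

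For $x\in X$ we have $J(x)^2=0$, so $\alpha(x)\beta(x)=\beta(x)\alpha(x)=0$. Thus $B(x,x')=\alpha(x)\beta(x')$ is a skew-symmetric bilinear map on $X$. By (4.2), $B(xb,x')=B(x,x'b)$ for $b\in fMf$. Hence $B(v,vb)=B(vb,v)=-B(v,vb)$, so $B(v,vb)=0$. For $b,b'\in fMf$ we obtain
$$\alpha(vb)\beta(vb')=B(v,vb'b)=0,\qquad\beta(vb)\alpha(vb')=J(b)\beta(v)\alpha(v)J(b')=0.$$
Taking adjoints gives the same vanishing on $X^*$. Such products with one argument in $X$ and one in $X^*$ vanish because $EF=0$.

So the \*-algebras $\mathcal A$ and $\mathcal B$ generated by $\alpha(O)$ and $\beta(O)$ annihilate each other. By (4.2), their sum is the algebra generated by $J(M)$. Write $1=z+z'$ with $z\in\mathcal A$ and $z'\in\mathcal B$. Then $z$ is the unit of $\mathcal A$, hence a central projection of $\mathcal A+\mathcal B$.

By (4.2), $zJ(wa)=zJ(w)J(a)$ and $z'J(wa)=z'J(a)J(w)$ for $w\in O$ and $a\in M$. Since $O$ generates $M$ as an algebra, the lemma follows. ∎

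### 4.2. Proposition 3 for nuclear domains

Take any sequence of bounded self-adjoint maps $\varphi_n:A_n\to N_n$ with $A_n$ nuclear and $\omega(\varphi_n)\le1$. It suffices to find weighted Jordan homomorphisms $\psi_n$ with $\sup_n\|\varphi_n-\psi_n\|<\infty$, of the required kind if all the $\varphi_n$ are positive or all are odd.

Extend $\varphi_n$ normally to $A_n^{**}$, and let $M$ be the $\ell^\infty$-product of the $A_n^{**}$. Regard $\varphi=(\varphi_n)$ as a map from $M$ to the \*-algebra of all sequences $(x_n)$ with $x_n\in N_n$, bounded or not. Operations on sequences are coordinatewise, and $\|x\|=\sup_n\|x_n\|$. Put
$$h=\varphi(1),\qquad P_0=1_{[0,2)}(|h|),\qquad P_j=1_{[2^j,2^{j+1})}(|h|)\quad(j\ge1),$$
and write $x_{ij}=P_ixP_j$. In each coordinate only finitely many $P_j$ are nonzero. Constants implied by $\lesssim$ do not depend on $n,i,j$.

For $m\in\mathbb Z$, let $\mathcal D^m$ be the space of sequences $x$ such that

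* $\|x_{ij}\|\lesssim2^{mi}$, and
* for some $b$, called a bandwidth of $x$, we have $x_{ij}=0$ whenever $|i-j|>b$.

These spaces are \*-closed, increase with $m$, and satisfy $\mathcal D^m\mathcal D^l\subset\mathcal D^{m+l}$. Elements of $\mathcal D^0$ are bounded. Also $h\in\mathcal D^1$, and $P_0\in\mathcal D^m$ for every $m$.

**Step 1: truncation.** Fix $n$ and $j$, and let $\mu$ be the supremum of $\|(P_j)_n\varphi_n(a)\|$ over positive contractions $a$. By (4.1) with $b=a$ we have $\mu^2\le2^{j+1}\mu+8$. Hence $\|P_j\varphi(a)\|\lesssim2^j$ for $a\in M$.

If $j\ge i+2$ and $y=\varphi(a)_{ji}$, then $\|hy-yh\|\ge(2^j-2^{i+1})\|y\|$. Since $[h,\varphi(a)]$ is bounded by Lemma 4, this and its adjoint give
$$\|\varphi(a)_{ij}\|\lesssim2^{-\max(i,j)}\qquad(|i-j|\ge2).\tag{4.3}$$
Put $\varphi^\flat(a)=\sum_{|i-j|\le1}\varphi(a)_{ij}\in\mathcal D^1$ and $r=\varphi-\varphi^\flat$. Each $r(a)$ is bounded, because the bounds in (4.3) are summable. Also $\varphi^\flat(1)=h$ and $[h,\varphi^\flat(a)]\in\mathcal D^0$.

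For commuting self-adjoint $a,b\in M$ we claim that
$$\varphi^\flat(a)\varphi^\flat(b)-h\varphi^\flat(ab)\in\mathcal D^0.\tag{4.4}$$
This element has bandwidth $2$ and equals
$$\big(\varphi(a)\varphi(b)-h\varphi(ab)\big)-r(a)r(b)-\varphi^\flat(a)r(b)-r(a)\varphi^\flat(b)+h\,r(ab).$$
The first term is bounded by (4.1), and the second is bounded. For $|i-j|\le2$, the $(i,j)$ block of each remaining term is a sum of at most three products, each of norm $\lesssim2^i2^{-i}$ by (4.3). This proves (4.4).

**Step 2: a quotient algebra.** The set
$$\mathcal E=\{x\in\mathcal D^0:[h,x]\in\mathcal D^{-1}\}$$
is a unital \*-algebra containing $\mathcal D^{-2}$ as an ideal. Write $\equiv$ for equality modulo $\mathcal D^{-2}$.

Let $c_\pm=1_{[2,\infty)}(\pm h)$, so that $c_++c_-\equiv1$. These projections are central in $\mathcal E/\mathcal D^{-2}$. Indeed, for $x\in\mathcal E$ and $y=c_+x_{ij}c_-$ we have
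$$y=\int_0^\infty e^{-th}[h,y]e^{th}\,dt,\qquad\text{so}\qquad\|y\|\le2^{-i}\|[h,x]_{ij}\|\lesssim4^{-i}.$$
Thus $c_+xc_-\equiv0$, and taking adjoints gives $c_-xc_+\equiv0$. It follows that the positive element $k=h(c_+-c_-)\in\mathcal D^1$ satisfies
$$[k,x]\in\mathcal D^{-1}\qquad(x\in\mathcal E).\tag{4.5}$$

**Step 3: an exact Jordan homomorphism.** Let $g\in\mathcal D^{-1}$ be the inverse of $h$ on $1-P_0$, extended by zero. Define
$$J(a)=\tfrac12\big(g\varphi^\flat(a)+\varphi^\flat(a)g\big)\in\mathcal E.$$
We have $\varphi^\flat(a)g-g\varphi^\flat(a)\equiv g[h,\varphi^\flat(a)]g\equiv0$, and $J(1)\equiv1$. For commuting self-adjoint $a,b$, (4.4) gives
$$J(a)J(b)\equiv g\varphi^\flat(a)\varphi^\flat(b)g\equiv gh\varphi^\flat(ab)g\equiv J(ab).$$
Apply Lemma 5 with $\mathcal R=\mathcal E/\mathcal D^{-2}$. Lift the resulting projection to a self-adjoint element $z$ of the algebra generated by $J(M)$.

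Let $\tilde A_n=A_n+\mathbb C1\subset A_n^{**}$ and
$$B_n=\tilde A_n\oplus\tilde A_n^{\rm op}\oplus\tilde A_n\oplus\tilde A_n^{\rm op}.$$
Each $B_n$ is unital and nuclear. For $x=(x_1,x_2,x_3,x_4)$ in the $\ell^\infty$-product $B$ of the $B_n$, put
$$\rho_0(x)=c_+\big(zJ(x_1)+(1-z)J(x_2)\big)+c_-\big(zJ(x_3)+(1-z)J(x_4)\big),$$
and let $\rho(x)=\frac12(\rho_0(x)+\rho_0(x^*)^*)$. Then $\rho=(\rho_n)$ is a sequence of bounded self-adjoint linear maps $B_n\to N_n$. It maps $B$ into $\mathcal E$ and is a \*-homomorphism modulo $\mathcal D^{-2}$. By (4.5),
$$\rho(x)k\rho(y)-k\rho(xy)\in\mathcal D^{-1}\qquad(x,y\in B).\tag{4.6}$$

The bandwidth in (4.6) is independent of $x$ and $y$, by the formula for $\rho$. The implied constant is also uniform over contractions $x,y$. To see this, note that the best constant for each single coordinate $n$ is finite. Choose contractions in $B_n$ attaining at least half of it, and apply (4.6) to the resulting sequences.

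Finally put $\iota(a)=(a,a,-a,-a)$. Then $\rho(\iota(a))\equiv(c_+-c_-)g\varphi^\flat(a)$, so
$$k\rho(\iota(a))-\varphi^\flat(a)\in\mathcal D^{-1}.\tag{4.7}$$

**Step 4: a completely positive map.** We adapt an averaging device used for almost representations of amenable groups (see [BOT]). Take the net (F1) for $B_n$ and define
$$\Psi_n(x)=\lim\sum_lt_l\,\rho_n(xd_l^*)\,k_n\,\rho_n(d_l),$$
a weak\* limit along a cofinal ultrafilter. Since $ym-my\to0$,
$$\Psi_n(x^*y)=\lim\sum_lt_l\,\rho_n(d_lx)^*\,k_n\,\rho_n(d_ly).$$
So $\Psi_n$ is completely positive. The uniform form of (4.6), together with $\sum t_ld_l^*d_l\to1$, shows that $\Psi=(\Psi_n)$ satisfies
$$\Psi(x)-k\rho(x)\in\mathcal D^{-1}\qquad(x\in B).\tag{4.8}$$
If $xy=0$, then (4.8) and (4.6) give
$$\Psi(x)\Psi(y)\in k\,\rho(x)k\rho(y)+\mathcal D^0\subset\mathcal D^0.$$
Choosing nearly extremal orthogonal pairs in each coordinate, we conclude that $\sup_n\omega(\Psi_n)<\infty$.

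By Theorem A(1), there are c.p. order zero maps $\Theta_n=w_n\pi_n:B_n\to N_n$ with $\sup_n\|\Psi_n-\Theta_n\|<\infty$. The map
$$\psi_n(a)=\Theta_n(\iota(a))=w_n\pi_n(1,1,-1,-1)\cdot\pi_n(a,a,a,a)$$
is a weighted Jordan homomorphism. By Step 1, (4.7) and (4.8), the sequence $\varphi_n(a_n)-\psi_n(a_n)$ is bounded for every bounded sequence $a_n\in A_n$. Hence $\sup_n\|\varphi_n-\psi_n\|<\infty$.

**Step 5: positivity and oddness.** If the $\varphi_n$ are positive, then $c_-=0$. We may then use $\iota(a)=(a,a,0,0)$, which gives a positive weight.

Suppose the $\varphi_n$ are odd for symmetries $\gamma=(\gamma_n)$. Then $\gamma h\gamma=-h$. So $\gamma$ commutes with $P_j$, $k$, $J(M)$ and $z$, and it interchanges $c_+$ and $c_-$. Let $\nu$ be the automorphism exchanging the first two summands of $B_n$ with the last two. Then $\gamma\rho(\cdot)\gamma=\rho\circ\nu$. Replace $\Psi$ by $\frac12(\Psi+\gamma\Psi(\nu(\cdot))\gamma)$. This preserves (4.8) and gives $\gamma\Psi(\cdot)\gamma=\Psi\circ\nu$.

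Now use the notation of Section 3 for the dilation of $\Psi_n$. The formula $\Gamma\sigma(x)V\xi=\sigma(\nu(x))V\gamma_n\xi$ defines a symmetry $\Gamma\in\hat N$ with $\Gamma V=V\gamma_n$ and $\Gamma\sigma(\cdot)\Gamma=\sigma\circ\nu$. It commutes with $T$, so we may replace $S_0$ by $\frac12(S_0+\Gamma S_0\Gamma)$.

In Lemma 2 we then have $\Gamma W=W\gamma_n$, whence $\gamma_n\Theta_n(\cdot)\gamma_n=\Theta_n\circ\nu$. Since $\nu\circ\iota=-\iota$, the map $\psi_n$ is odd. ∎

### 4.3. Proposition 3 for finite-dimensional targets

Extend $\varphi$ normally to $A^{**}=M_1\oplus M_2$, where $M_1$ is the type I part.

If $M_2\neq0$, it contains a unital full matrix subalgebra of dimension greater than $\dim N$. Every Jordan \*-homomorphism from that subalgebra to $N$ is zero. The nuclear case therefore gives $\|\varphi(1_{M_2})\|\le C$. Let $\mu$ be the supremum of $\|\varphi(a)\|$ over positive contractions $a\in M_2$. Then (4.1), applied to $\varphi|_{M_2}$, gives $\mu^2\le C\mu+8$. So $\|\varphi|_{M_2}\|$ is bounded by an absolute constant, and we take $\psi=0$ on $M_2$.

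Write $M_1=\prod_iZ_i\bar\otimes B(H_i)$ with $Z_i$ abelian. The $c_0$-sum $A_0$ of the algebras $Z_i\otimes\mathcal K(H_i)$ is nuclear and weak\* dense in $M_1$. Approximate $\varphi|_{A_0}$ by the nuclear case and extend the approximant normally to $A_0^{**}$. Then restrict it to the central summand of $A_0^{**}$ that is canonically isomorphic to $M_1$. This preserves the norm estimate, the form of the approximant, and oddness. ∎

### 4.4. Deduction of Theorem B

For self-adjoint $\varphi$ with $\omega(\varphi)>0$, apply Proposition 3 to $\omega(\varphi)^{-1/2}\varphi$. If $\omega(\varphi)=0$, then $\varphi$ is itself a weighted Jordan homomorphism with weight $\varphi(1)$, by Wolff's theorem [Wo] applied to its normal extension.

For general $\varphi$, consider the map
$$\tilde\varphi(a)=\begin{pmatrix}0&\varphi(a)\\ \varphi(a^*)^*&0\end{pmatrix}$$
into the $2\times2$ matrices over $N$. It is self-adjoint, odd for $\gamma=\mathrm{diag}(1,-1)$, and has $\omega(\tilde\varphi)=\omega(\varphi)$. So it lies within $C\omega(\varphi)^{1/2}$ of an odd weighted Jordan homomorphism. That map is off-diagonal and preserves orthogonality. Its upper right entry is the required $\psi$. ∎

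## 5. Proof of Theorem C

### Parts (1) and (2)

The "if" statements follow from Theorem A. For the converses we use a Fock space construction in the spirit of [P2]. The class of algebras in (2) also occurs in the work of Pisier and Roydor on strong similarity [PR, Theorem 13.4].

Suppose $(A,N)$ is linearly stable with constant $K$, and let $\sigma:A\to N$ be a nondegenerate representation. We claim that
$$\operatorname{dist}(T,\sigma(A)'\cap N)\le2K\operatorname{dist}(T,\sigma(A)')\qquad(T\in N).\tag{5.1}$$

Let $T=T^*$ and $d=\operatorname{dist}(T,\sigma(A)')$. For $r>\|T\|$ put $\varphi_r=(r+T)^{1/2}\sigma(\cdot)(r+T)^{1/2}$. Then
$$\theta(\varphi_r)=\sup\|\sigma(a)^{1/2}(r+T)\sigma(b)^{1/2}\|\le d.$$
Choose a c.p. order zero map $\psi_r$ within $Kd$ of $\varphi_r$, and let $h_r\in N$ be the value at $1$ of its normal extension. Then $h_r-r$ commutes with $\psi_r(A)$ and lies within $Kd$ of $T$. Also $\psi_r/r\to\sigma$ in norm as $r\to\infty$. So every weak\* cluster point of $h_r-r$ lies in $\sigma(A)'\cap N$. Taking real and imaginary parts proves (5.1).

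Let $\mathcal F$ be the full Fock space over $\ell^2$, with vacuum $\Omega$ and left creation operators $\ell_k$. Let $Q$ be the von Neumann algebra generated by the operators $s_k=\ell_k+\ell_k^*$. The vacuum state is a trace on $Q$. We choose data as follows.

* For (1), let $\sigma_0$ be the universal representation of $A$, on $H$. Put $P=\sigma_0(A)'$, $N=B(H)\bar\otimes Q$ and $\sigma=\sigma_0\otimes1$.
* For (2), let $P\subset B(H)$ be the properly infinite summand of $N$. Linear stability passes to central summands, and $P\cong P\bar\otimes B(\mathcal F)$. So we may replace $N$ by $P\bar\otimes B(\mathcal F)$. Put $A=Q'$ and $\sigma(a)=1\otimes a$.

In both cases it suffices to show that $P$ is injective. In both cases $N$ and $\sigma(A)'$ are $P\bar\otimes B(\mathcal F)$ and $B(H)\bar\otimes Q$ in some order, with intersection $P\bar\otimes Q$.

Let $x_k=a_k+b_k\in P$ for $k\le n$, where $a_k,b_k\in B(H)$, $\|\sum a_k^*a_k\|\le1$ and $\|\sum b_kb_k^*\|\le1$. Put $T_1=\sum x_k\otimes\ell_k$ and $T_2=\sum b_k\otimes s_k$. Then
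$$\|T_1-T_2\|=\Big\|\sum a_k\otimes\ell_k-\sum b_k\otimes\ell_k^*\Big\|\le2.$$
One of $T_1,T_2$ lies in $N$ and the other in $\sigma(A)'$. By (5.1) there is $Y\in P\bar\otimes Q$ with $\|T_1-Y\|\le4K+2$.

Put $e_k=s_k\Omega$. By traciality, the $(e_k,\Omega)$ and $(\Omega,e_k)$ matrix entries of $Y$ are the same element $y_k\in P$. The corresponding entries of $T_1-Y$ form a column $(x_k-y_k)_k$ and a row $(-y_k)_k$. Hence $[x]_P\le4K+2$, and $P$ is injective by (F4). ∎

### Part (3)

Take the maps $\varphi_n$ of (F5). Clearly $\omega(\varphi_n)\to0$. Suppose that $\|\varphi_n-h_nJ_n\|\to0$ along a subsequence. Extend $J_n$ normally, and replace $h_n$ by $h_nJ_n(1)$.

The multiplicative defects of $h_nJ_n$ tend to zero on $A$, and hence on $A^{**}$ by separate weak\* continuity. So $\|h_n^2-h_n\|\to0$. With $p_n=1_{(1/2,\infty)}(h_n)$, the Jordan \*-homomorphisms $p_nJ_n$ satisfy $\|\varphi_n-p_nJ_n\|\to0$.

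Consider the range of the antimultiplicative part of $p_nJ_n$. For large $n$, all commutators of contractions in it have norm less than $1$. A noncommutative C\*-algebra contains a norm one element $x$ with $x^2=0$, and then $\|[x,x^*]\|=1$. So this range is commutative, and $p_nJ_n$ is a \*-homomorphism. This contradicts (F5). ∎

### Part (4)

We transfer to order zero maps the index obstruction for almost commuting operators [BO].

**The maps.** Let $G=\mathbb F_2$, $A=C_r^*(G)$, and let $N_0=B(\ell^2G)\bar\otimes L(G)$ act on $H_0=\ell^2G\otimes\ell^2G$. With $u_z$ as in (F6), the operator $\bigoplus_gu_z(g)$ conjugates $1\otimes\lambda$ to $u_z\otimes\lambda$. So $\sigma_z(\lambda_g)=u_z(g)\otimes\lambda_g$ defines a locally bounded analytic family of homomorphisms $A\to N_0$. They are \*-homomorphisms for real $z$. By Cauchy's estimates,
$$\sigma_z(a)=\sum_mc_m(a)z^m,\qquad\|c_m(a)\|\lesssim0.95^{-m}\|a\|.$$

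Let $W_n=X_n+iY_n$, with $X_n,Y_n$ self-adjoint, be the unilateral weighted shift on $\ell^2$ with weights $\min(j/n,1)$, $j\ge1$. It has index $-1$, the operator $1-W_n^*W_n$ has finite rank, and $\|[X_n,Y_n]\|\to0$.

Put $t(x)=0.45(1+x)$ for $x\in[-1,1]$. Define a unital \*-homomorphism into $N=N_0\bar\otimes B(\ell^2)\cong L(G)\bar\otimes B(\ell^2)$ by
$$\sigma^{(n)}(a)=\sum_mc_m(a)\otimes t(X_n)^m.$$
Since $\|t(X_n)\|\le0.9$, we have $\|[\sigma^{(n)}(a),1\otimes Y_n]\|\lesssim\|a\|\,\|[X_n,Y_n]\|$. Let
$$T_n=\tfrac14(3+1\otimes Y_n),\qquad\varphi_n=T_n^{1/2}\sigma^{(n)}(\cdot)T_n^{1/2}.$$
These are c.p. contractions, and $\theta(\varphi_n)=\sup\|\sigma^{(n)}(a^{1/2})T_n\sigma^{(n)}(b^{1/2})\|\to0$.

**A path of Fredholm operators.** Let $\Sigma$ consist of the two generators and their inverses, and let $\varrho$ be the right regular representation. Put
$$Z_x=\sum_{g\in\Sigma}u_{t(x)}(g)\otimes\lambda_g\varrho_g.$$
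Nontrivial elements of $G$ have cyclic centralizers. So the conjugation representation on $\delta_e^\perp$, and its tensor product with any unitary representation, is weakly contained in $\lambda$. By Kesten's formula, $Z_x$ has norm at most $2\sqrt3$ on $\ell^2G\otimes\delta_e^\perp$. On $\ell^2G\otimes\delta_e$ it is a finite rank perturbation of $\sum_{g\in\Sigma}\lambda_g$.

Thus every $Z_x$ has essential norm at most $2\sqrt3$, and $\|Z_{-1}\|\le2\sqrt3$. On the other hand, the expectation of $Z_1$ at $\delta_e\otimes\delta_e$ is $3.6>2\sqrt3$. Choose $\mu\in(2\sqrt3,3.6)$ outside the spectrum of $Z_1$. Then $p=1_{(\mu,\infty)}(Z_1)$ is nonzero and has finite rank.

For $s\in[0,1]$ put
$$D^s(x)=(1-s)(Z_x-\mu)+s\big(xp-(1-p)\big).$$
These self-adjoint operators are strictly negative in the Calkin algebra, hence Fredholm. They are invertible for $x=\pm1$. By compactness, there is one finite rank projection $q$ such that $D^s(x)^2+q$ is invertible for all $s,x$. It follows that
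$$D^s(x)^2+y^2+(1-x^2-y^2)\,q\tag{5.2}$$
is positive and invertible whenever $x^2+y^2\le1$. By compactness again, it is bounded below by $2c^2$ for some $c>0$.

**The index.** Let $D^s(X_n)\in B(H_0\otimes\ell^2)$ be the image of $D^s\in B(H_0)\otimes C[-1,1]$ under the functional calculus of $X_n$. Put $F_n^s=D^s(X_n)+i(1\otimes Y_n)$.

Modulo null sequences, $(W_n)$ is a normal contraction. Apply its functional calculus to (5.2). For large $n$ and all $s$ we obtain
$$(F_n^s)^*F_n^s+q\otimes(1-W_n^*W_n)\ge c^2,$$
and likewise with $F_n^s(F_n^s)^*$ as the first term. The second term has finite rank. So $F_n^s$ is Fredholm, and its inverse in the Calkin algebra has norm at most $1/c$. Since
$$F_n^1=p\otimes W_n+(1-p)\otimes(iY_n-1),$$
the index of $F_n^0$ is $-\operatorname{rank}p\ne0$. Normal Fredholm operators have index zero. Hence $F_n^0$ is at distance at least $c$ from every normal operator.

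Suppose that $\|\varphi_n-\psi_n\|\to0$ along a subsequence, with $\psi_n=h_n\pi_n:A\to N$ of order zero and $h_n=\psi_n(1)$. Then $\|h_n-T_n\|\to0$. Since $T_n\ge1/2$, also $\|\pi_n-\sigma^{(n)}\|\to0$. The operators $1\otimes\varrho_g\otimes1$ commute with $N$, so
$$\sum_{g\in\Sigma}\pi_n(\lambda_g)(1\otimes\varrho_g\otimes1)-\mu+i(4h_n-3)$$
is normal. Its distance from $F_n^0$ tends to zero, a contradiction. Discarding finitely many $n$ completes the proof. ∎

## References

[AEV] J. Alaminos, J. Extremera, A. R. Villena, *Approximately zero-product-preserving maps*, Israel J. Math. 178 (2010).

[AF] J. Araujo, J. J. Font, *Stability and instability of weighted composition operators*, arXiv:0801.2477.

[Ak] C. A. Akemann, *The dual space of an operator algebra*, Trans. Amer. Math. Soc. 126 (1967).

[Ar] W. Arveson, *Subalgebras of C\*-algebras*, Acta Math. 123 (1969).

[B+] M. Burgos, F. J. Fernández-Polo, J. J. Garcés, J. Martínez Moreno, A. M. Peralta, *Orthogonality preservers in C\*-algebras, JB\*-algebras and JB\*-triples*, J. Math. Anal. Appl. 348 (2008).

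[BO] I. D. Berg, C. L. Olsen, *A note on almost-commuting operators*, Proc. Roy. Irish Acad. Sect. A 81 (1981).

[BOT] M. Burger, N. Ozawa, A. Thom, *On Ulam stability*, Israel J. Math. 193 (2013).

[C+] E. Christensen, A. Sinclair, R. Smith, S. White, W. Winter, *Perturbations of nuclear C\*-algebras*, Acta Math. 208 (2012).

[Ch] E. Christensen, *Perturbations of operator algebras*, Invent. Math. 43 (1977); Part II, Indiana Univ. Math. J. 26 (1977).

[Do] G. Dolinar, *Stability of disjointness preserving mappings*, Proc. Amer. Math. Soc. 130 (2002).

[GT] E. Gardella, H. Thiel, *Weighted homomorphisms between C\*-algebras*, arXiv:2203.16702.

[Ha] U. Haagerup, *All nuclear C\*-algebras are amenable*, Invent. Math. 74 (1983).

[Jo] B. E. Johnson, *Approximately multiplicative maps between Banach algebras*, J. London Math. Soc. 37 (1988).

[JR] N. Jacobson, C. E. Rickart, *Jordan homomorphisms of rings*, Trans. Amer. Math. Soc. 69 (1950).

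[Ko] T. Kochanek, *Approximately order zero maps between C\*-algebras*, arXiv:1911.01689.

[Lo] T. Loring, *Lifting Solutions to Perturbing Problems in C\*-Algebras*, Amer. Math. Soc., 1997.

[OA] OpenAI, *Kadison's similarity theorem through uniform derivation estimates*, preprint, 23 September 2026, github.com/openai/math.

[P1] G. Pisier, *The operator Hilbert space OH, complex interpolation and tensor norms*, Mem. Amer. Math. Soc. 122 (1996), no. 585.

[P2] G. Pisier, *A note on strong similarity and the Connes embedding problem*, arXiv:2601.10654.

[PR] G. Pisier, J. Roydor, *Operator space theory from the maximal viewpoint*, arXiv:2610.21929.

[PS] T. Pytlik, R. Szwarc, *An analytic family of uniformly bounded representations of free groups*, Acta Math. 157 (1986).

[Ro] J. Roydor, *Ulam stability characterizes nuclearity for C\*-algebras*, arXiv:2612.17058.

[St] E. Størmer, *On the Jordan structure of C\*-algebras*, Trans. Amer. Math. Soc. 120 (1965).

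[Wo] M. Wolff, *Disjointness preserving operators on C\*-algebras*, Arch. Math. 62 (1994).

[WZ] W. Winter, J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009); arXiv:0903.3290.
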